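\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{The Sign-Sequence Constant Can Exceed the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(v_1,\dots,v_n\) lie in the unit ball of a \(d\)-dimensional normed space.
B\'ar\'any and Grinberg showed that signs can be chosen so that every partial
sum has norm at most \(2d-1\). The best constant is at least \(d\), and it
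equals \(d\) when \(d\le2\). We prove that it is larger than \(d\) for every
\(d\ge3\). The example lies in \(\ell_1^d\): a local rigidity lemma forces the
signs of vectors with a dominant coordinate, and six exchanges lead to a
contradiction. We also prove the upper bound \(d+14d^{1/3}(\log n)^{2/3}\) in
every norm, which determines the constant asymptotically for sequences of
subexponential length. This bound holds for rounding arbitrary coefficients in
\([-1,1]\), and there the restriction on the length is sharp: the best constant
is \((1+o(1))d\) if and only if \(\log n=o(d)\).
\end{abstract}

\begin{keyword}
sign-sequence constant \sep vector balancing \sep prefix discrepancy \sep
\(\ell_1\)-norm
\MSC[2020] 52A21 \sep 52A40 \sep 11K38
\end{keyword}
\end{frontmatter}

\section{Introduction}

In the sign-sequence problem, vectors of norm at most \(1\) are given in a fixed
order, and the signs must keep all partial sums small. Let \(S(d,n)\) be the
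least number such that any \(v_1,\dots,v_n\) in the unit ball of any
\(d\)-dimensional real normed space admit \(\eps\in\{-1,1\}^n\) with
\[
\left\|\sum_{i=1}^t\eps_iv_i\right\|\le S(d,n)\qquad(1\le t\le n),
\]
and put \(S(d)=\sup_nS(d,n)\). The signs may depend on the whole sequence.
B\'ar\'any and Grinberg \cite{BG} gave the bounds \(d\le S(d)\le2d-1\). The lower
one comes from the coordinate vectors of \(\ell_1^d\), and \(d\) is the exact
answer if only the final sum is constrained.

Swanepoel asked for the best constant in this range, and obtained the bound
\(2\) for the even partial sums of unit vectors in a normed plane
\cite{Swanepoel}. Lund and Magazinov then proved that \(S(2)=2\) \cite{LM}.
Since \(S(1)=1\), this left open whether \(S(d)=d\) in every dimension. As far
as we know, neither bound of \cite{BG} has been improved for any \(d\ge3\). We
show that the equality fails in all of these dimensions.

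\begin{theorem}\label{thm:main}
Let \(d\ge3\) and \(n=d+13\). There are \(v_1,\dots,v_n\in\R^d\) with
\(\|v_i\|_1\le1\) such that every \(\eps\in\{-1,1\}^n\) satisfies
\begin{equation}\label{eq:main}
\max_{1\le t\le n}\left\|\sum_{i=1}^t\eps_iv_i\right\|_1\ge d+\frac1{16}.
\end{equation}
Consequently, \(S(d)=d\) if and only if \(d\le2\).
\end{theorem}

The value \(d\) is nevertheless asymptotically correct for all sequences of
subexponential length. We prove this for a more general rounding problem. Given
coefficients \(p\in[-1,1]^n\), put
\[
E_t=\sum_{i=1}^t(\eps_i-p_i)v_i.
\]
Let \(L(d,n)\) be the least bound on \(\max_t\|E_t\|\) that can be achieved for
all norms and vectors as above and all \(p\). The method of \cite{BG} gives
\(S(d,n)\le L(d,n)\le2d\) (see also \cite{BD}). All logarithms are natural.

\begin{theorem}\label{thm:upper}
For all \(d\ge1\) and \(n\ge2\),
\begin{equation}\label{eq:upper}
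S(d,n)\le L(d,n)\le d+14\,d^{1/3}(\log n)^{2/3}.
\end{equation}
\end{theorem}

Thus \(S(d,n)=(1+o(1))d\) whenever \(n\ge d\) and \(\log n=o(d)\), which halves
the classical upper bound. In the Euclidean norm, Banaszczyk's bound
\(O(\sqrt d+\sqrt{\log n})\) \cite{Banaszczyk} was recently improved to
\(O(\sqrt d)\) \cite{OpenAI}. By John's theorem the latter gives \(O(d)\) in a
general norm, but it does not identify the leading constant. For arbitrary
coefficients, the range \(\log n=o(d)\) cannot be enlarged.

\begin{theorem}\label{thm:long}
For every \(0<\rho<1/4\) there is an integer \(M\ge2\) such that
\begin{equation}\label{eq:long}
L(d,n)\ge d+k\rho
\qquad\text{for all integers }1\le k\le d/2\text{ and }n\ge d+M^k.
\end{equation}
Hence \(\sup_nL(d,n)\ge d+\frac14\lfloor d/2\rfloor\). Moreover, if
\(n=n(d)\ge d\) and \(d\to\infty\), then \(L(d,n)=(1+o(1))d\) if and only if
\(\log n=o(d)\).
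\end{theorem}

Theorem~\ref{thm:long} uses nonzero coefficients. We do not determine \(S(d)\)
itself, and whether \(S(d)/d\to1\) remains open.

Our starting point is the parity theorem of Zhao and Li for \(\ell_1\) unit
vectors \cite{ZL}. They show that near the extremal configuration each coordinate
is occupied by one vector dominant in that coordinate, and that an entering
vector replaces the occupant with a forced sign. They combine these exchanges
with central symmetry to exclude a counterexample for the final sum. We use the
same mechanism to build a counterexample for partial sums. Each forced exchange
writes one sign into a small remainder, and the remainder in turn restricts the
later signs. For the upper bound we use a second feature of their argument: the
rounding error drops when the free coefficients are far from zero. This gain
pays for keeping more than \(d\) coordinates free.

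Section~\ref{sec:rounding} proves Theorem~\ref{thm:upper}.
Section~\ref{sec:rigidity} contains the rigidity lemma, and
Section~\ref{sec:exchange} deduces Theorem~\ref{thm:main}. The long sequences of
Theorem~\ref{thm:long} are constructed in Section~\ref{sec:long}.

\section{Rounding at a minimizer}\label{sec:rounding}

Fix a norm on \(\R^d\), vectors \(v_1,\dots,v_n\) in its unit ball, and
\(p\in[-1,1]^n\). Put \(V=[v_1,\dots,v_n]\). For a matrix \(W\) with \(n\)
columns, a point \(w\in[-1,1]^n\), and \(I\subseteq\{1,\dots,n\}\), consider the
fiber
\[
K(W,w,I)=\{x\in[-1,1]^n:Wx=Ww,\ x_i=w_i\text{ for }i\notin I\}.
\]
It is a polytope containing \(w\). The \emph{free set} of a point \(x\) of this
fiber is \(\{i\in I:|x_i|<1\}\).

We recall the scheme of \cite{BG}. Start with \(x^0=p\) and \(F_0=\emptyset\).
For \(t=1,\dots,n\), choose
\begin{equation}\label{eq:scheme}
x^t\in K(V,x^{t-1},F_{t-1}\cup\{t\}),
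\end{equation}
and let \(F_t\) be its free set. Let \(y^t\) agree with \(x^t\) on \(F_t\) and
vanish elsewhere. Finally, choose \(\eps\in\{-1,1\}^n\) agreeing with \(x^n\)
outside \(F_n\).

We have \(Vx^t=Vp\), \(x^t_i=p_i\) for \(i>t\), and \(x^t_i=\eps_i\) for
\(i\le t\) outside \(F_t\). Hence \(E_t=\sum_{i\in F_t}(\eps_i-x^t_i)v_i\). Since
\(|\eps_i-x^t_i|=1-\eps_ix^t_i\),
\begin{equation}\label{eq:rounding}
\|E_t\|\le|F_t|-\ip{\eps}{y^t}.
\end{equation}
If each \(x^t\) is a vertex, its free columns are independent. Then
\(|F_t|\le d\), and \eqref{eq:rounding} gives \(L(d,n)\le2d\).

We shall instead take \(x^t\) to minimize a potential that keeps the earlier
inner products \(\ip{x}{y^s}\) large. Exponential weights, concave correction
terms, and trace arguments are familiar from algorithmic discrepancy theory
\cite{BDG,BLV,LRR}. The correction below is chosen so that the number of extra
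free coordinates matches the gain in \eqref{eq:rounding}.

Let \(0<a\le1/\sqrt2\), and put
\[
\theta=\frac{2a}{9\pi},\qquad
\psi(u)=\frac1a\int_u^1\arctan\frac sa\,ds.
\]
The function \(\psi\) is smooth and even. On \([-1,1]\) it satisfies
\[
0\le\psi\le\frac\pi{2a}=\frac1{9\theta},\qquad
|\psi'|\le\frac1{9\theta},\qquad
\psi''(u)=-\frac1{a^2+u^2}.
\]
For \(x,y\in[-1,1]^n\), define
\[
f_y(x)=\sum_{i=1}^n\Bigl(\theta y_i(y_i-x_i)
+\tfrac92\theta^2y_i^2\bigl(\psi(x_i)-\psi(y_i)\bigr)\Bigr).
\]
The bound on \(\psi\) gives
\begin{equation}\label{eq:f-lower}
f_y(x)\ge\theta\Bigl(\tfrac12\|y\|_2^2-\ip xy\Bigr).
\end{equation}
The bound on \(\psi'\) gives
\(|\partial_if_y|\le\theta|y_i|+\frac12\theta y_i^2\le\frac32\theta|y_i|\).
Therefore
\begin{equation}\label{eq:f-derivative}
\bigl(\partial_if_y(x)\bigr)^2\le\tfrac94\theta^2y_i^2
=-\tfrac12(a^2+x_i^2)\,\partial_i^2f_y(x).
\end{equation}

\begin{lemma}[Free coordinates at a minimizer]\label{lem:minimizer}
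Let \(Y\) be a finite, possibly empty, family of points of \([-1,1]^n\), and put
\(\Phi=\sum_{y\in Y}e^{f_y}\). If \(W\) has rank at most \(r\), then \(\Phi\) has
a minimizer \(x\) on \(K(W,w,I)\) whose free set \(F\) satisfies
\begin{equation}\label{eq:free}
|F|\le r+\frac12\sum_{i\in F}(a^2+x_i^2).
\end{equation}
In particular, \(|F|\le4r\).
\end{lemma}

\begin{proof}
Among the minimizers, choose \(x\) with the largest Euclidean norm. Let \(U\) be
the space of vectors \(b\) supported on \(F\) with \(Wb=0\). Then
\(\dim U\ge|F|-r\), and \(x\pm\eta b\) lies in the fiber for \(b\in U\) and
small \(\eta>0\).

The Hessian of \(\Phi\) at \(x\) is \(H-\Lambda\), where
\[
H=\sum_{y\in Y}e^{f_y(x)}\nabla f_y(x)\nabla f_y(x)^T
\]
is positive semidefinite, and \(\Lambda\) is diagonal with entries
\[
\lambda_i=-\sum_{y\in Y}e^{f_y(x)}\partial_i^2f_y(x)\ge0.
\]
Minimality and \eqref{eq:f-derivative} give, respectively,
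\begin{equation}\label{eq:hessian}
b^THb\ge b^T\Lambda b\quad(b\in U),\qquad
H_{ii}\le\tfrac12(a^2+x_i^2)\lambda_i.
\end{equation}

If \(\lambda_i=0\), then \(y_i=0\) for all \(y\in Y\). In that case \(\Phi\) does
not depend on the \(i\)-th coordinate, and the \(i\)-th row and column of \(H\)
vanish. Put \(F'=\{i\in F:\lambda_i>0\}\). A nonzero \(b\in U\) vanishing on
\(F'\) would give two minimizers \(x\pm\eta b\), one of them longer than \(x\).
Thus \(b\mapsto(\sqrt{\lambda_i}\,b_i)_{i\in F'}\) is injective on \(U\).

Let \(G=(H_{ij}/\sqrt{\lambda_i\lambda_j})_{i,j\in F'}\). This matrix is positive
semidefinite, and by \eqref{eq:hessian} it satisfies \(c^TGc\ge\|c\|_2^2\) for
all \(c\) in the image of \(U\). Hence
\[
|F|-r\le\dim U\le\tr G\le\frac12\sum_{i\in F}(a^2+x_i^2).
\]
This is \eqref{eq:free}. The last expression is at most \(\frac34|F|\), so
\(|F|\le4r\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
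Put \(a=(3\log n/d)^{1/3}\). If \(a^2>1/2\), then
\[
14d^{1/3}(\log n)^{2/3}=14\cdot3^{-2/3}a^2d>d,
\]
and \eqref{eq:upper} follows from \(L(d,n)\le2d\). So assume \(a^2\le1/2\).

Write \(\Phi_t=\sum_{s=1}^te^{f_{y^s}}\), with \(\Phi_0=0\). In
\eqref{eq:scheme}, let \(x^t\) be the minimizer of \(\Phi_{t-1}\) given by
Lemma~\ref{lem:minimizer}, with \(r=d\). Each \(y^t_i\) equals \(x^t_i\) or
\(0\), so \(f_{y^t}(x^t)=0\). Since \(x^{t-1}\) belongs to the fiber,
\[
\Phi_t(x^t)=\Phi_{t-1}(x^t)+1\le\Phi_{t-1}(x^{t-1})+1.
\]
Hence \(\Phi_n(x^n)\le n\). Now apply the lemma to \(\Phi_n\) on
\(K(0,x^n,F_n)\), with \(r=0\). The free set is empty, so the minimizer is a sign
vector \(\eps\). It agrees with \(x^n\) outside \(F_n\), and
\(\Phi_n(\eps)\le n\).

It follows that \(f_{y^t}(\eps)\le\log n\) for every \(t\). By \eqref{eq:f-lower},
and by \eqref{eq:free} with \(|F_t|\le4d\),
\[
\ip{\eps}{y^t}\ge\tfrac12\|y^t\|_2^2-\frac{\log n}\theta,\qquad
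|F_t|\le d+2a^2d+\tfrac12\|y^t\|_2^2.
\]
The two terms containing \(\|y^t\|_2^2\) cancel in \eqref{eq:rounding}, and
\[
\|E_t\|\le d+2a^2d+\frac{9\pi\log n}{2a}
=d+\left(2\cdot3^{2/3}+\frac{9\pi}{2\cdot3^{1/3}}\right)d^{1/3}(\log n)^{2/3}.
\]
The constant in parentheses is smaller than \(4.17+9.81<14\).
\end{proof}

\section{Local rigidity near a corner}\label{sec:rigidity}

In this section and the next we work in \(\ell_1^d\), and \(\delta=1/16\). Let
\(j\) be a coordinate, and let \(g\in\Z^d\) satisfy
\begin{equation}\label{eq:cone}
\sum_{l\ne j}|g_l|\le g_j<8.
\end{equation}
The \emph{exchange} \((j,g)\) is the pair of consecutive vectors
\[
e_j-\delta g,\qquad e_j.
\]
Both lie in the unit ball, since
\(\|e_j-\delta g\|_1=1-\delta g_j+\delta\sum_{l\ne j}|g_l|\le1\). Both have
\(j\)-th coordinate larger than \(1/2\), so that \(j\) is dominant, as in
\cite{ZL}.

We write partial sums in the form \(\xi+\delta z\), with a \emph{corner}
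\(\xi\in\{-1,1\}^d\) and a \emph{remainder} \(z\in\Z^d\). The inequality
\(\|\xi+\delta z\|_1\ge\ip\xi{\xi+\delta z}=d+\delta\ip\xi z\) shows that
\begin{equation}\label{eq:corner}
\|\xi+\delta z\|_1\le d\quad\Longrightarrow\quad\ip\xi z\le0.
\end{equation}

\begin{lemma}[Forced exchange]\label{lem:rigidity}
Consider a signed sequence whose partial sums all have norm at most \(d\).
Suppose that the partial sum just before an exchange \((j,g)\) is
\(\xi+\delta z\), where \(\|z\|_1+\|g\|_1<16\). Then the partial sum just after
the exchange is \(\xi'+\delta z'\), where \(\xi'\in\{-1,1\}^d\) and
\[
z'=z+\xi_jg,\qquad \xi'_l=\xi_l\quad(l\ne j),\qquad \ip{\xi'}{z'}\le0.
\]
\end{lemma}

\begin{proof}
Suppose that \(e_j-\delta g\) receives the sign \(\xi_j\). The inner product of
\(\xi\) with the resulting partial sum is
\[
d+1+\delta\ip\xi{z-\xi_jg}\ge d+1-\delta(\|z\|_1+\|g\|_1)>d,
\]
which is impossible. Hence the sign is \(-\xi_j\), and the partial sum becomes
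\[
\xi-\xi_je_j+\delta(z+\xi_jg).
\]
Let \(\xi'_j\) be the sign given to the second vector \(e_j\). This yields the
stated form, and \eqref{eq:corner} gives the inequality.
\end{proof}

Thus an exchange adds the old sign \(\xi_j\), multiplied by \(g\), to the
remainder. The sign \(\xi_j\) may then be chosen again, subject to
\eqref{eq:corner}, but the other signs of the corner stay as they were.

\section{Six exchanges and the sign contradiction}\label{sec:exchange}

Let \(d\ge3\). A triple will denote a vector of \(\R^d\) whose other coordinates
vanish. Our sequence consists of
\[
e_1,\ \dots,\ e_d,\ \delta(1,1,1),
\]
followed by the six exchanges in the table below. Each of them satisfies
\eqref{eq:cone}, so we have \(d+13\) vectors in the unit ball. The last two
columns record the remainder after each exchange in the two cases of the proof.
\[
\begin{array}{c|c|c|c|c}
\text{exchange}&j&g&z\text{ in case A}&z\text{ in case B}\\ \hline
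\text{start}&&&(-1,-1,-1)&(-1,-1,-1)\\
1&1&(5,2,1)&(4,1,0)&(-6,-3,-2)\\
2&1&(4,0,0)&(0,1,0)&(-2,-3,-2)\\
3&2&(1,2,1)&(-1,-1,-1)&(-1,-1,-1)\\
4&3&(2,1,3)&(1,0,2)&(1,0,2)\\
5&3&(0,0,2)&(1,0,0)&(1,0,0)\\
6&1&(1,-1,0)&(0,1,0)&(0,1,0)
\end{array}
\]
Before the six exchanges, \(\|z\|_1+\|g\|_1\) will be at most
\(11,15,11,9,5,3\), respectively. So Lemma~\ref{lem:rigidity} applies at every
stage.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some signing violates \eqref{eq:main}. Its partial sums lie in
\(\delta\Z^d\), so they all have norm at most \(d\). Reversing every sign
preserves this property. We may therefore assume that \(\delta(1,1,1)\) has the
sign \(-1\).

After \(d+1\) vectors the remainder is \(z=(-1,-1,-1)\). By \eqref{eq:corner},
at most one of \(\xi_1,\xi_2,\xi_3\) is negative. There are two cases:
\[
\text{A: }\ \xi_1=1,\ (\xi_2,\xi_3)\ne(-1,-1);\qquad
\text{B: }\ \xi_1=-1,\ \xi_2=\xi_3=1.
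\]
Below, \(\xi\) and \(z\) always denote the current corner and remainder.

In case A, exchange 1 adds \((5,2,1)\) and gives \(z=(4,1,0)\). The condition
\(4\xi_1+\xi_2\le0\) forces the new sign \(\xi_1=-1\). Exchange 2 therefore
subtracts \((4,0,0)\) and gives \(z=(0,1,0)\). Now \(\ip\xi z\le0\) says that
\(\xi_2=-1\). Neither \(\xi_2\) nor \(\xi_3\) has been changed so far, so
\(\xi_3=1\). Exchange 3 subtracts \((1,2,1)\) and gives \(z=(-1,-1,-1)\).

In case B, exchange 1 subtracts \((5,2,1)\) and gives \(z=(-6,-3,-2)\). Since
\(\xi_2=\xi_3=1\), the condition is \(-6\xi_1-5\le0\), which forces \(\xi_1=1\).
Exchange 2 adds \((4,0,0)\) and gives \(z=(-2,-3,-2)\). As \(\xi_2=1\),
exchange 3 adds \((1,2,1)\) and gives \(z=(-1,-1,-1)\).

The two cases have merged. The remainder has returned to its initial value, but
the third sign is now known. Using \(\ip\xi z\le0\) once more, we find that after
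exchange 3,
\begin{equation}\label{eq:merged}
z=(-1,-1,-1),\qquad \xi_3=1,\qquad (\xi_1,\xi_2)\ne(-1,-1).
\end{equation}

Exchange 4 adds \((2,1,3)\) and gives \(z=(1,0,2)\). The condition
\(\xi_1+2\xi_3\le0\) forces \(\xi_3=-1\). Exchange 5 therefore subtracts
\((0,0,2)\) and gives \(z=(1,0,0)\), so \(\xi_1=-1\). These two exchanges do not
change \(\xi_1\) or \(\xi_2\). Hence \(\xi_2=1\) by \eqref{eq:merged}.

Finally, exchange 6 subtracts \((1,-1,0)\) and gives \(z=(0,1,0)\), while
\(\xi_2\) is still \(1\). Thus \(\ip\xi z=1\), contrary to
Lemma~\ref{lem:rigidity}. This proves \eqref{eq:main}.

For the last assertion, \(S(1)=1\) by the greedy choice of signs, and \(S(2)=2\)
by the theorem of Lund and Magazinov \cite[Theorem~1.1]{LM}.
\end{proof}

\begin{remark}[Strictly convex norms]
Since \(\|x\|_q\le\|x\|_1\le d^{1-1/q}\|x\|_q\), the same sequence lies in the
unit ball of \(\ell_q^d\), and it forces a partial sum of \(\ell_q\)-norm at
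least \((d+\frac1{16})d^{1/q-1}\). This exceeds \(d\) when \(q>1\) is close
enough to \(1\). So the bound \(d\) also fails for some smooth and strictly
convex norms.
\end{remark}

\section{Constructions of exponential length}\label{sec:long}

The example above starts at the origin and is used only once. To accumulate an
excess proportional to \(d\), we need a configuration that can be repeated.
Nonzero coefficients provide one already in the plane.

A \emph{step} is a pair \((v,p)\), where \(v\) is a vector and \(p\in[-1,1]\). A
\emph{walk} along a list of steps starts at some point and moves, at each step,
by \((1-p)v\) or by \((-1-p)v\). Thus the sequences \(0,E_1,\dots,E_n\) are
exactly the walks from the origin. In this section \((x,y)\) denotes a point of
\(\ell_1^2\). The property that survives repetition is the parity of \(x\).

\begin{proposition}[A repeatable planar list]\label{prop:plane}
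Let \(0<\sigma<1/4\) and \(0<\gamma<\sigma/5\). There is a finite list of steps
in \(\ell_1^2\), with vectors of norm at most \(1+\gamma\), such that every walk
along it that starts with \(x\in2\Z\) also ends with \(x\in2\Z\), and visits a
point of norm larger than \(R=2+\sigma-5\gamma\).
\end{proposition}

\begin{proof}
The list is assembled from three kinds of blocks.
\begin{enumerate}
\item A \emph{test} consists of two copies of the step \(((1,0),0)\).
\item Let \(\alpha,\beta\ge0\) and \(0<\alpha+\beta\le2\). The \emph{jump}
\((\alpha,\beta)\) is the step with vector \((0,(\alpha+\beta)/2)\) and
coefficient \((\beta-\alpha)/(\alpha+\beta)\), followed by a test. It changes
\(y\) by \(\alpha\) or by \(-\beta\).
\item Let \(s>0\), and put \(q=\lceil s/(2\gamma^2)\rceil\) and
\(\eta=s/(2\gamma q)\le\gamma\). The \emph{push} of length \(s\) consists of
\(q\) copies of the pair of steps
\[
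((1,\gamma),\,1-\eta),\qquad((-1,\gamma),\,1-\eta),
\]
followed by a test.
\end{enumerate}
For every choice of signs, each test and each pair changes \(x\) by an even
integer. Hence \(x\in2\Z\) before and after every test and every pair. This gives
the first assertion for any list of blocks.

Now consider a walk that starts with \(x\in2\Z\) and has norm at most \(R\)
throughout. In the middle of a test \(x\) is odd, and a test does not change
\(y\). Therefore
\begin{equation}\label{eq:test}
|y|<1+\sigma\qquad\text{after every block.}
\end{equation}

Call a pair in a push \emph{regular} if both its signs are \(+1\). A regular
pair increases \(y\) by \(2\gamma\eta=s/q\). In an irregular pair, one of the
three visited points has \(|x|\ge2-\gamma\). Indeed, this is clear unless
\(x=0\) at both ends; in that case the two signs agree, so both are \(-1\), and
the middle point has \(x=-(2-\eta)\). At a point with \(|x|\ge2-\gamma\) we have
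\(|y|\le\sigma-4\gamma\), and each step of the pair changes \(y\) by less than
\(2\gamma\). So an irregular pair begins and ends with \(|y|<\sigma\). This has
two consequences for a push of length \(s\).
\begin{itemize}
\item[(a)] If it begins with \(y\ge\sigma\) or \(y\le-\sigma-s\), then by
induction all its pairs are regular, and \(y\) increases by exactly \(s\).
\item[(b)] If it contains an irregular pair, then it ends with \(y>-\sigma\),
because \(y\) does not decrease after the last such pair.
\end{itemize}

Begin the list with a test and a push of length \(3\). By \eqref{eq:test}, this
push cannot increase \(y\) by \(3\). So (b) applies, and it ends with
\(y\in(-\sigma,1+\sigma)\).

We continue in rounds. Suppose we have numbers \(c\) and
\(0<\ell\le1+2\sigma\), independent of the walk, such that the current position
satisfies
\begin{equation}\label{eq:arc}
y\in(c,c+\ell)+2\Z.
\end{equation}
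Initially this holds with \(c=-\sigma\) and \(\ell=1+2\sigma\). Append the jump
\((\alpha,2-\alpha)\), where \(\alpha\in[0,2)\) and
\(\alpha\equiv\sigma-c\pmod2\). After it, \(y\in(\sigma,\sigma+\ell)+2\Z\). Put
\(m=\ell+2\sigma-1\), so that \(m\le4\sigma<1\). By \eqref{eq:test},
\begin{equation}\label{eq:two-parts}
\sigma<y<1+\sigma\qquad\text{or}\qquad-1-\sigma<y<-1-\sigma+m.
\end{equation}

If \(m\le0\), only the first alternative is possible. We then end the list with a
push of length \(1\). By (a) it gives \(y>1+\sigma\), contradicting
\eqref{eq:test}.

If \(m>0\), append a push of length \(1-m\). Property (a) applies to both
alternatives in \eqref{eq:two-parts}. Together with \eqref{eq:test}, it gives
\[
1+\sigma-m<y<1+\sigma\qquad\text{or}\qquad-\sigma-m<y<-\sigma.
\]
Next append the jump \((m,1)\). By \eqref{eq:test}, it must subtract \(1\) in the
first case and add \(m\) in the second. Afterwards
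\[
y\in(\sigma-m,\sigma)\cup(-\sigma,m-\sigma).
\]
Thus \eqref{eq:arc} holds again, with length
\(\ell'=\max\{2\sigma,2m-2\sigma\}\) and \(c'=-\ell'/2\). We have
\[
\ell-2\sigma=1-4\sigma+m\ge1-4\sigma,\qquad
\ell-(2m-2\sigma)=1-m\ge1-4\sigma.
\]
So each round reduces \(\ell\) by at least \(1-4\sigma>0\), and the case
\(m\le0\) is reached after finitely many rounds. The resulting list depends only
on \(\sigma\) and \(\gamma\), and it admits no walk of the kind considered.
\end{proof}

\subsection{Nested repetition}\label{subsec:nested}

The time at which a walk becomes large depends on its signs. To make several
planes large simultaneously, we repeat the entire construction for the earlier
planes at every position of the walk in the new one.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Choose \(\sigma\in(\rho,1/4)\), and then choose \(\gamma\in(0,\sigma/5)\) so
small that \(R/(1+\gamma)\ge2+\rho\). Let \(\mathcal W\) be the list from
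Proposition~\ref{prop:plane}, and let \(M-1\) be its length. Write the points of
\(\ell_1^{2k}\) as \((x_1,y_1,\dots,x_k,y_k)\).

Let \(\mathcal W_1=\mathcal W\). To form \(\mathcal W_k\), place \(\mathcal W\)
in the \(k\)-th plane, and insert a copy of \(\mathcal W_{k-1}\) before its first
step and after each of its steps. Then \(\mathcal W_k\) has
\((M-1)+M(M^{k-1}-1)=M^k-1\) steps.

We claim that a walk along \(\mathcal W_k\) that starts with
\(x_1,\dots,x_k\in2\Z\) also ends with \(x_1,\dots,x_k\in2\Z\), and visits a
point of norm larger than \(kR\). For \(k=1\) this is
Proposition~\ref{prop:plane}. Let \(k>1\). By induction, every inserted copy of
\(\mathcal W_{k-1}\) starts and ends with \(x_1,\dots,x_{k-1}\in2\Z\). The
projection to the \(k\)-th plane is a walk along \(\mathcal W\), so it ends with
\(x_k\in2\Z\) and visits a point of norm larger than \(R\). It remains at that
point during one full copy of \(\mathcal W_{k-1}\). At some time in this copy,
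the first \(k-1\) planes contribute more than \((k-1)R\) to the norm. This proves
the claim.

Divide all vectors of \(\mathcal W_k\) by \(1+\gamma\), and put the steps
\((e_{2k+1},0),\dots,(e_d,0)\) in front. This gives fewer than \(d+M^k\) vectors
in the unit ball of \(\ell_1^d\), and every walk from the origin visits a point
of norm at least
\[
(d-2k)+\frac{kR}{1+\gamma}\ge d+k\rho.
\]
Padding with zero vectors proves \eqref{eq:long}. Taking
\(k=\lfloor d/2\rfloor\) and letting \(\rho\to1/4\) gives the bound on
\(\sup_nL(d,n)\).

It remains to prove the equivalence. For \(n\ge d\), the coordinate vectors give
\(L(d,n)\ge d\). If \(\log n=o(d)\), Theorem~\ref{thm:upper} therefore yields
\(L(d,n)=(1+o(1))d\). Otherwise there is \(\kappa>0\) such that
\(\log n\ge\kappa d\) for infinitely many \(d\). Take \(\rho=1/5\) and
\[
k=\left\lfloor\min\left\{\frac d2,\ \frac{\kappa d}{2\log M}\right\}\right\rfloor.
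\]
For all large such \(d\), we have \(d+M^k\le d+e^{\kappa d/2}\le n\). By
\eqref{eq:long}, \(L(d,n)/d\ge1+k/(5d)\), which stays bounded away from \(1\).
\end{proof}

\begin{remark}[The coefficients must be nonzero]
Theorem~\ref{thm:long} gives \(\sup_nL(2,n)\ge9/4\), whereas \(S(2)=2\). So the
planar construction has no counterpart with \(p=0\). For signs and sequences of
unrestricted length, the bounds now stand at
\(d+\frac1{16}\le S(d)\le2d-1\) for \(d\ge3\).
\end{remark}

\end{document}
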